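\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}
\newcommand{\Lk}{\operatorname{Lk}}

\title{Knotted corks in fillings of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many closed $3$-manifolds are known to bound a $4$-manifold with infinitely many smooth structures. We prove that every closed oriented $3$-manifold bounds a compact oriented $4$-manifold with this property. The smooth structures all come from one of them by twisting knotted embeddings of the Akbulut cork, and they remain distinct on the interior of the universal cover. We also give infinitely many exotic fillings of every closed nonorientable $3$-manifold. Our fillings have infinite fundamental groups.
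\end{abstract}

\maketitle

\section{Introduction}
In \cite{A1,A2} Akbulut found exotic smooth structures on small compact $4$-manifolds with boundary, and in \cite{G1} Gompf found infinite families of them on the nuclei of elliptic surfaces. The boundaries in these examples are very special. Yasui \cite{Y} later obtained infinite families for a large class of boundaries, including all Stein fillable $3$-manifolds. Etnyre--Min--Mukherjee then proved the following theorem.

\begin{theorem}[\cite{EMM}]\label{th:EMM}
Let $Y$ be a closed connected oriented $3$-manifold. Suppose that $Y$ or $-Y$ has a contact structure which is weakly fillable or has non-zero Heegaard Floer contact invariant, or that $Y$ is a rational homology sphere which embeds as a separating hypersurface in a closed definite $4$-manifold. Then $Y$ bounds a compact simply connected $4$-manifold with infinitely many smooth structures.
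\end{theorem}

This leaves the question whether \emph{every} closed oriented $3$-manifold bounds an oriented $4$-manifold with infinitely many smooth structures, or even with two (see \cite{EMM} and the problem list \cite{BKR}). The usual way to detect exotic fillings is to embed them into closed symplectic $4$-manifolds. It cannot work in general, because Daemi--Lidman--Miller Eismeier \cite{DLM} found $3$-manifolds with no such embedding. Kasprowski--Orson--Powell--Ray \cite{KOPR} recently studied fillings which stay exotic under stabilization, but those fillings are necessarily nonorientable.

Here we answer the question affirmatively. Let $W$ denote the Akbulut cork.

\begin{theorem}\label{th:main}
Let $Y$ be any closed oriented $3$-manifold, possibly disconnected. Then there exist compact connected oriented smooth $4$-manifolds $X_n$ $(n\geq 0)$ with boundary $Y$ which have the following properties:\smallskip\\
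$(1)$ The $X_n$ are mutually homeomorphic, by homeomorphisms which are the identity on $Y$;\smallskip\\
$(2)$ The interiors of the universal covers of the $X_n$ are mutually non-diffeomorphic;\smallskip\\
$(3)$ Each $X_n$ $(n\geq 1)$ is the result of twisting $X_0$ along an embedded copy of $W$.

\smallskip
In particular, there is no diffeomorphism between two of the $X_n$, whatever its restriction to the boundary, and $X_0$ contains infinitely many mutually non-isotopic copies of $W$.
\end{theorem}

We produce the $X_n$ by the method of Akbulut--Yasui \cite{AY1}. They place a cork away from a torus, in such a way that the cork twist splits off a summand which undoes every knot surgery on the torus. Thus all the knot surgeries are twists of a single manifold. This mechanism is local, so it can be carried by a compact simply connected piece $N$ inside any $4$-manifold. The difficulty is to put $N$ into a filling of $Y$ so that the knot surgeries can still be told apart. The next theorem does this. It gives a filling whose universal cover is built, in effect, from copies of $N$ alone.

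\begin{theorem}\label{th:cover}
Let $Y$ be a closed $3$-manifold and $L$ a closed connected oriented $3$-manifold. Then there exists a compact connected $4$-manifold $V$ with boundary $Y\sqcup L$ such that, for every compact simply connected oriented $4$-manifold $N$ with $\partial N=L$, the manifold $X=V\cup_L N$ and its universal cover $\widetilde X$ have the following properties:\smallskip\\
$(1)$ Each component of $Y$ is $\pi_1$-injective in $X$;\smallskip\\
$(2)$ $H_2(\widetilde X;\mathbf{Z})$ is generated by classes in the lifts of $N$ and classes in $\partial\widetilde X$;\smallskip\\
$(3)$ For each lift $\widetilde N$ of $N$ and each compact set $C\subset\widetilde X$, a neighborhood of $C\cup\widetilde N$ embeds into a boundary sum of finitely many copies of $N$ and $-N$. On $\widetilde N$ this embedding is homotopic to the inclusion of a summand $N$.

\smallskip
If $Y$ is oriented, then $V$ can be chosen oriented with $\partial V=Y\sqcup -L$, and no copy of $-N$ is needed in $(3)$.
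\end{theorem}

The manifold $V$ comes from Gromov's hyperbolization, applied to a coned-off cobordism as in Davis--Januszkiewicz--Weinberger \cite{DJW}. Our analysis of $\widetilde X$ is modeled on Davis's work \cite{D} on reflection groups. The closest earlier use of such ideas for exotic structures is by Davis--Hayden--Huang--Ruberman--Sunukjian \cite{DHHRS}, who distinguished closed aspherical $4$-manifolds by genus bounds in a cover of the reflection construction. That construction repeats its input many times with both orientations. We need $Y$ to occur exactly once, and hyperbolization achieves this. Our invariant is a relative of the genus invariants of Yasui \cite{Y} and Gompf \cite{G2}.

The orientability of $Y$ is not essential:

\begin{theorem}\label{th:nonorientable}
Let $Y$ be a closed nonorientable $3$-manifold. Then there exist compact connected smooth $4$-manifolds $X_n$ $(n\geq 0)$ with boundary $Y$ which satisfy $(1)$ and $(2)$ of Theorem~$\ref{th:main}$.
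\end{theorem}

This is proved in Section~\ref{sec:remarks}. (For closed nonorientable $4$-manifolds, see Baykur \cite{Ba}.) All our fillings have infinite fundamental groups. We do not settle whether they can always be chosen simply connected, as they are in Theorem~\ref{th:EMM}.

\section{Corks and knot surgery}
In this section we collect the local facts that we need. Manifolds are smooth, and embeddings between oriented $4$-manifolds preserve orientations.

The Akbulut cork \cite{A1}, denoted $(W_1,f_1)$ in \cite{AY1}, is a compact contractible $4$-manifold $W$ with an involution $\tau$ of $\partial W$. To \emph{twist} a $4$-manifold along an embedded copy of $W$ is to cut the copy out and glue it back by $\tau$. By Freedman \cite{F}, $\tau$ extends to a homeomorphism of $W$. Hence the twisted manifold is homeomorphic to the original one, by a homeomorphism which is the identity outside $W$. Twisting a second time restores the original manifold.

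Let $E(n)$ be the simply connected minimal elliptic surface without multiple fibers whose Euler characteristic is $12n$ $(n\geq 2)$.

\begin{theorem}[{Akbulut--Yasui \cite[Proposition 3.5 and Corollary 3.7]{AY1}}]\label{th:AY}
There is a copy of $W$ in $E(2)\#\CPb$ which misses a neighborhood of a cusp fiber, and whose twist has a connected summand $\CP\#2\CPb$ that also misses this neighborhood.
\end{theorem}

Let $T$ be a torus of self-intersection zero in the interior of an oriented $4$-manifold $N$, with a fixed trivialization $\nu T\cong T^2\times D^2$ of its tubular neighborhood. Let $K\subset S^3$ be a knot with exterior $S^3_K$. The \emph{knot surgery} $N_K$ of Fintushel--Stern \cite{FS1} is obtained by replacing $\nu T$ with $S^1\times S^3_K$. The circle factor and the meridian of $K$ are glued to the two factors of $T^2$, and the longitude of $K$ is glued to the meridian of $T$. For the unknot, $N_K=N$. In general there is a natural isomorphism $H_2(N_K)\cong H_2(N)$ which preserves the intersection form, and we write $[T]$ for the class of $T$ in either group.

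\begin{definition}
The pair $(N,T)$ is \emph{admissible} if $N$ is compact, $\partial N$ is non-empty and connected, and $N-\nu T$ is simply connected.
\end{definition}

Let $(N,T)$ be admissible. Then every $N_K$ is simply connected, because $\pi_1(S^1\times S^3_K)$ is normally generated by the boundary. The meridian of $T$ bounds in $N-\nu T$, so some class of $H_2(N)$ has intersection number one with $[T]$. If $N$ lies in a simply connected $4$-manifold $Z$, then $Z-\nu T$ is simply connected by van Kampen's theorem.

The basic example is the Gompf nucleus $G\subset E(2)$, a regular neighborhood of a cusp fiber and a section, with $T$ a regular fiber \cite{G1}. It is obtained from $T^2\times D^2$ by attaching three $2$-handles, which kill $\pi_1(T^3)$. Its intersection form is even and unimodular.

The following lemma is a relative form of the stabilization theorem of Akbulut \cite{A3} and Auckly \cite{Au}. We include a proof, which is the round handle argument of Baykur--Sunukjian \cite{BS}.

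\begin{lemma}\label{lem:dissolve}
If $(N,T)$ is admissible, then for every knot $K$ there is a diffeomorphism
$N_K\#\CP\#2\CPb\cong N\#\CP\#2\CPb$ which is the identity on the boundary.
\end{lemma}

\begin{proof}
It suffices to compare $N_J$ and $N_{J'}$ when $J'$ is obtained from $J$ by one crossing change. Then $S^3_{J'}$ is obtained by $\pm1$-surgery on a circle $\delta\subset S^3_J$, and the meridians and longitudes of the two knots correspond. Let $\delta'\subset S^3_{J'}$ be the dual circle.

The product of $S^1$ with the trace of this surgery gives a cobordism from $N_J$ to $N_{J'}$ which is a product along $\partial N$. It consists of a $2$-handle attached along $\{pt\}\times\delta$ and a $3$-handle. Turned upside down, the $3$-handle is a $2$-handle attached along $\{pt\}\times\delta'$. Since $N_J$ and $N_{J'}$ are simply connected, the middle level is diffeomorphic relative to the boundary to both $N_J\#R$ and $N_{J'}\#R'$, where $R$ and $R'$ are $S^2$-bundles over $S^2$ (see \cite[Section 5.2]{GS}). The claim follows because $R\#\CPb\cong\CP\#2\CPb\cong R'\#\CPb$.
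\end{proof}

\section{Hyperbolization}
In this section we prove Theorem~\ref{th:cover}. The PL and smooth categories are equivalent in dimensions at most four, and we work in the PL category throughout the section.

We use the following case of Gromov's orientable hyperbolization.

\begin{theorem}[{Gromov \cite[Section 3.4]{Gr}; see \cite[Section 4c]{DJ}, \cite[Section 7]{CD}}]\label{th:gromov}
Let $P$ be a finite connected simplicial complex which is a PL $4$-manifold without boundary away from vertices $p_0,\dots,p_r$. Suppose that the links of the $p_j$ are closed connected $3$-manifolds. Then there is a finite connected nonpositively curved cube complex $Q$ with distinct vertices $q_0,\dots,q_r$ such that $\Lk(q_j)$ is PL homeomorphic to $\Lk(p_j)$, and every other vertex of $Q$ has link $S^3$. If $P-\{p_0,\dots,p_r\}$ is oriented, then so is $Q-\{q_0,\dots,q_r\}$, and the homeomorphisms of links preserve orientations.
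\end{theorem}

The universal cover $\widetilde Q$ is a locally finite CAT(0) cube complex. Fix a vertex $v_0$ of $\widetilde Q$. For a vertex $v$, let $|v|$ be its distance from $v_0$ in the $1$-skeleton. An edge at $v$ is \emph{descending} if its other endpoint $u$ has $|u|<|v|$. We need two standard facts (see \cite{Sa,Ch}).\smallskip\\
(a) The number $|v|$ counts the hyperplanes which separate $v$ from $v_0$. Hence $|\cdot|$ changes by $\pm1$ along each edge, and by the same amount along parallel edges of a cube.\smallskip\\
(b) The descending edges at $v$ span a cube, that is, they are the vertices of a simplex of $\Lk(v)$.\smallskip

Write each cube containing $v$ as $[0,1]^k$ with $v$ at the origin, and let $D(v)$ be the union of the corners $[0,\frac12]^k$. The sets $D(v)$ cover $\widetilde Q$. Each $D(v)$ is a cone with apex $v$ on its frontier $\partial D(v)\cong\Lk(v)$. If $e$ is an edge from $v$ to $u$, then $D(v)\cap D(u)$ is the closed star of the vertex $e$ in the barycentric subdivision of $\Lk(v)$.

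List the vertices of $\widetilde Q$ as $v_0,v_1,v_2,\dots$ so that $|v_n|$ is non-decreasing.

\begin{lemma}\label{lem:ball}
For $n\geq1$, the set $D(v_n)\cap\bigl(D(v_0)\cup\dots\cup D(v_{n-1})\bigr)$ is a PL $3$-ball in $\partial D(v_n)$.
\end{lemma}

\begin{proof}
Put $v=v_n$. Let $B$ be the union of the sets $D(v)\cap D(u)$, where $u$ runs over the other endpoints of the descending edges at $v$. All these $u$ precede $v$ in the list. By (b), $B$ is the derived neighborhood of a non-empty simplex in the $3$-manifold $\Lk(v)$. Hence $B$ is a $3$-ball.

It remains to show that $D(v)\cap D(w)\subset B$ whenever $w$ precedes $v$. Let $x\in D(v)\cap D(w)$, and let $[0,1]^k$ be the smallest cube containing $x$. Both $v$ and $w$ are vertices of this cube, and we put $v$ at the origin. Let $I$ be the non-empty set of indices $i$ with $w_i=1$. Then $x_i=\frac12$ for all $i\in I$. By (a), we have $|w|-|v|=\sum_{i\in I}\epsilon_i$, where $\epsilon_i=-1$ if the $i$-th edge at $v$ is descending and $\epsilon_i=1$ otherwise. Since $|w|\leq|v|$, the $i$-th edge is descending for some $i\in I$. As $x_i=\frac12$, we get $x\in B$.
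\end{proof}

\begin{lemma}\label{lem:three}
Every compact subset of the universal cover of a closed connected $3$-manifold has a neighborhood which embeds into $S^3$.
\end{lemma}

\begin{proof}
We may assume that the manifold is orientable. By geometrization, the universal cover of each prime summand is $S^3$, $\mathbf{R}^3$ or $S^2\times\mathbf{R}$. The universal cover of the manifold is a connected sum of copies of these along a tree. A compact subset meets only finitely many of them, and a finite connected sum of open subsets of $S^3$ embeds into $S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:cover}$]
Let $Y_1,\dots,Y_r$ be the components of $Y$. Every closed $3$-manifold bounds, so there is a compact connected $4$-manifold with boundary $Y\sqcup L$. If $Y$ is oriented, we take it oriented with boundary $Y\sqcup-L$. Cone off each boundary component separately and apply Theorem~\ref{th:gromov}. We get a cube complex $Q$ with $\Lk(q_0)\cong L$ and $\Lk(q_j)\cong Y_j$ $(1\leq j\leq r)$. Define $V$ by removing small open conical neighborhoods of $q_0,\dots,q_r$ from $Q$. Then $V$ is a compact connected $4$-manifold with the required boundary and orientation.

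The covering $\widetilde Q\to Q$ induces a connected covering $\widehat X\to X$. The manifold $\widehat X$ is the union of pieces $X(v)$, obtained from the cones $D(v)$ as follows.\smallskip\\
$\bullet$ If $v$ lies over $q_0$, then $X(v)$ is $N$ with a collar attached.\\
$\bullet$ If $v$ lies over $q_j$ $(j\geq1)$, then $X(v)=Y_j\times[0,1]$, where $Y_j\times\{0\}\subset\partial\widehat X$ and $Y_j\times\{1\}=\partial D(v)$.\\
$\bullet$ Otherwise $X(v)=D(v)$ is a $4$-ball.\smallskip\\
The pieces meet along the frontiers $\partial D(v)$ exactly as the cones do.

Choose $v_0$ so that $X(v_0)$ contains the image of the given lift $\widetilde N$, and put $\widehat X_n=X(v_0)\cup\dots\cup X(v_n)$. By Lemma~\ref{lem:ball} and induction, $\widehat X_n$ is a manifold, and it is a boundary sum of $\widehat X_{n-1}$ and $X(v_n)$. The sum is taken along the \emph{inner boundary} $\partial\widehat X_{n-1}-\partial\widehat X$. This inner boundary is a connected sum of vertex links, so it is connected. We may therefore move the attaching balls by isotopies, and we obtain
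\begin{equation}\label{eq:sum}
\widehat X_n\cong A\,\natural\,(Y_{j_1}\times[0,1])\,\natural\cdots\natural\,(Y_{j_k}\times[0,1]).
\end{equation}
Here $A$ is a boundary sum of finitely many copies of $\pm N$, and each $Y_{j_i}\times[0,1]$ is attached directly to $A$ along a $3$-ball in $Y_{j_i}\times\{1\}$. The isotopies move only collars, so each lift of $N$ in $\widehat X_n$ corresponds to a summand of $A$. If $Y$ is oriented, then $\widehat X$ is oriented and all these summands are copies of $N$.

By van Kampen's theorem, $\pi_1(\widehat X_{n-1})$ and $\pi_1(X(v_n))$ are free factors of $\pi_1(\widehat X_n)$. So each $\pi_1(\widehat X_n)$ injects into $\pi_1(\widehat X)$, and (1) follows. It also follows that each component of the preimage of $\widehat X_n$ in $\widetilde X$ is a universal cover of $\widehat X_n$. Every compact subset of $\widetilde X$ lies in such a component for some $n$. By \eqref{eq:sum}, this component consists of copies of $A$ and of the manifolds $\widetilde Y_j\times[0,1]$, glued along disjoint $3$-balls in the pattern of a tree. The Mayer--Vietoris sequence now gives (2).

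For (3), take a compact neighborhood of $C\cup\widetilde N$ inside such a component. It lies in the union of the pieces of a finite subtree. For each piece $\widetilde Y_j\times[0,1]$ of the subtree, choose a compact connected codimension zero submanifold $U\subset\widetilde Y_j$ such that $U\times[0,1]$ contains the part of the neighborhood in this piece. Choose it so that $U\times\{1\}$ also contains the attaching balls of the subtree which lie in this piece. By Lemma~\ref{lem:three}, $U$ embeds into $S^3$. Hence $U\times[0,1]$ embeds into a collar of $\partial B^4$ in $B^4$, with $U\times\{1\}\subset\partial B^4$, and we may choose this embedding to preserve the orientation. Replacing each $U\times[0,1]$ with $B^4$, we embed our neighborhood into a boundary sum of finitely many copies of $\pm A$ and $B^4$. If $Y$ is oriented, only copies of $A$ and $B^4$ occur. This proves (3).
\end{proof}

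\section{Construction}\label{sec:construction}
We now build the piece which carries both the cork and the torus.

By Gompf--Mrowka \cite{GM}, $E(2)$ contains disjoint nuclei. Thus we can choose an elliptic fibration of $E(2)$, two regular fibers $F_1$ and $F_2$, and a copy $G$ of the nucleus which is disjoint from both fibers. Let $T\subset G$ be the torus of this nucleus. Let $F$ be a regular fiber in the cusp neighborhood of Theorem~\ref{th:AY}.

\begin{definition}
$(1)$ Take the fiber sum of $E(2)\#\CPb$ and $E(2)$ along $F$ and $F_1$, and let $N$ be the complement of an open tubular neighborhood of $F_2$ in it. The first summand gives a copy of $W$ in $N$, and the second gives the nucleus $G$. These two are disjoint.\smallskip\\
$(2)$ Let $N^\tau$ be the twist of $N$ along this copy of $W$.
\end{definition}

\begin{proposition}\label{prop:N}
$(1)$ The pairs $(N,T)$ and $(N^\tau,T)$ are admissible.\smallskip\\
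$(2)$ For each $m\geq1$, there are $m$ disjoint copies of $N$ in $E(4m+2)\#m\CPb$.\smallskip\\
$(3)$ For each knot $K$, some twist of $N^\tau$ along an embedded copy of $W$ is diffeomorphic to $N_K$ relative to the boundary.
\end{proposition}

\begin{proof}
The manifold $N$ is the complement of a regular fiber in $E(4)\#\CPb$. It is simply connected and has boundary $T^3$. Since $(G,T)$ is admissible, so is $(N,T)$. The twist does not change the homeomorphism type of $N-\nu T$, so $(N^\tau,T)$ is admissible too.

For (2), take the fiber sum of $E(2)$ with $m$ copies of $E(4)\#\CPb$ along $m$ distinct regular fibers.

For (3), Theorem~\ref{th:AY} gives $N^\tau=N'\#\CP\#2\CPb$ with $T\subset N'$, and $(N',T)$ is admissible. Since $W$ and $T$ are disjoint, the twist commutes with knot surgery. Hence the twist of $N_K$ along $W$ is $N'_K\#\CP\#2\CPb$. By Lemma~\ref{lem:dissolve}, this manifold is diffeomorphic to $N^\tau$ relative to the boundary. The diffeomorphism carries the reglued cork to a copy of $W$ in $N^\tau$, and twisting along this copy gives back $N_K$.
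\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\subsection{Seiberg--Witten invariants}
Let $M$ be a closed simply connected oriented $4$-manifold with $b_2^+>1$. We regard its Seiberg--Witten invariant $SW_M$ as an element of the group ring $\mathbf{Z}[H_2(M)]$, and write $t^x$ for the group element corresponding to a class $x$. The classes which occur in $SW_M$ are the basic classes. By Taubes \cite{T1}, $SW_M\neq0$ if $M$ is symplectic. We use two more facts.

\begin{theorem}[{Kronheimer--Mrowka \cite{KM}; see \cite[Theorem 2.4.8]{GS}}]\label{th:adjunction}
Let $S\subset M$ be a closed connected oriented embedded surface of genus $g\geq1$, with $[S]\neq0$ and $S\cdot S=0$. Then $|\kappa\cdot S|\leq2g-2$ for every basic class $\kappa$.
\end{theorem}

\begin{theorem}[Fintushel--Stern \cite{FS1,FS2}]\label{th:FS}
Let $T\subset M$ be a torus of self-intersection zero with simply connected complement. Then $M_K$ is simply connected and, up to sign,
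$SW_{M_K}=SW_M\cdot\Delta_K(t^{2[T]})$,
where $\Delta_K$ is the symmetrized Alexander polynomial of $K$.
\end{theorem}

In \cite{FS1} the torus lies in a cusp neighborhood, as it does in the proof of Theorem~\ref{th:main}. The general statement (see \cite[Lecture 3]{FS2} and \cite{T2}) is needed only for Theorem~\ref{th:nonorientable}.

Let $d(K)$ denote the largest exponent in $\Delta_K$.

\subsection{Genera of surfaces in the universal cover}
The \emph{radical} of $H_2(\widetilde X)$ is the subgroup of classes which have zero intersection number with every class.

\begin{definition}
For a compact connected $4$-manifold $X$, let $\gamma(X)$ be the least integer $g\geq0$ with the following property. Every class of $H_2(\widetilde X)$ outside the radical has non-zero intersection number with some closed connected oriented embedded surface in $\widetilde X$ of self-intersection zero and genus at most $g$. If there is no such integer, put $\gamma(X)=\infty$.
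\end{definition}

The number $\gamma(X)$ depends only on the unoriented diffeomorphism type of the interior of $\widetilde X$.

In the next two statements, $Y$ is a closed $3$-manifold, $(N,T)$ is any admissible pair, and $V$ is given by Theorem~\ref{th:cover} with $L=\partial N$. Note that the same $V$ serves for every $N_K$.

\begin{lemma}\label{lem:finite}
For every knot $K$, the number $\gamma(V\cup N_K)$ is finite.
\end{lemma}

\begin{proof}
The space $H_2(N_K;\mathbf{Q})$ is spanned by the classes $x$ with $x\cdot[T]\neq0$. For such an $x$, both $[T]$ and $x-\frac{x\cdot x}{2\,x\cdot[T]}[T]$ have square zero. Hence this space is spanned by finitely many connected embedded surfaces in $N_K$ of self-intersection zero. Let $g$ be the largest of their genera.

These surfaces lift to every lift of $N_K$. Suppose that a class in the universal cover has zero intersection number with all the lifted surfaces. Then it is orthogonal to the homology of every lift of $N_K$. It is also orthogonal to all classes which come from the boundary. By Theorem~\ref{th:cover}.(2), it lies in the radical. Thus $\gamma(V\cup N_K)\leq g$.
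\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that one of the following holds for every $m\geq1$:\smallskip\\
$(1)$ $Y$ and $V$ are oriented, and $m$ copies of $N$ embed disjointly into a closed simply connected symplectic $4$-manifold with $b_2^+>1$;\smallskip\\
$(2)$ $m$ copies of $N$ and $m$ copies of $-N$ embed disjointly into such a $4$-manifold.\smallskip\\
Then $\gamma(V\cup N_K)>d(K)$ for every knot $K$ with $d(K)\geq1$.
\end{proposition}

\begin{proof}
Put $X=V\cup N_K$ and $g=\max\{\gamma(X),1\}$. Choose a lift $\widetilde N$ of $N_K$ in $\widetilde X$. The class $[T]\in H_2(\widetilde N)$ has a dual class in $\widetilde N$, so it is not in the radical of $H_2(\widetilde X)$. Hence there is a closed connected oriented surface $S\subset\widetilde X$ with $S\cdot S=0$ and $S\cdot[T]\neq0$ whose genus is at most $g$. After adding trivial handles, we may assume that its genus is exactly $g$.

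By Theorem~\ref{th:cover}.(3), a neighborhood of $S\cup\widetilde N$ embeds into a boundary sum $A$ of finitely many copies of $\pm N_K$. The class $[T]$ goes to the class $[T_1]$ of the torus of one summand. In case (1), no copy of $-N_K$ occurs.

By assumption, the corresponding copies of $\pm N$ embed disjointly into a closed simply connected symplectic manifold $M$ with $b_2^+>1$. Let $T_1,\dots,T_l$ be their tori. Replace each of these copies by the corresponding copy of $\pm N_K$, and call the result $M'$. Each replacement is a knot surgery with $K$ or its mirror image, and both knots have Alexander polynomial $\Delta_K$. At each step the ambient manifold is simply connected, and by admissibility so is the complement of the torus. Theorem~\ref{th:FS} gives
\[
SW_{M'}=\pm SW_M\cdot\prod_{j=1}^{l}\Delta_K(t^{2[T_j]}),\qquad SW_M\neq0 .
\]
The copies of $\pm N_K$ have connected boundaries, so their complement in $M'$ is connected. Joining them along disjoint arcs, we embed $A$ into $M'$. Thus $S$ becomes a surface in $M'$ with $S\cdot S=0$ and $S\cdot[T_1]\neq0$.

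For a non-zero element of $\mathbf{Z}[H_2(M')]$, define its \emph{width} as the difference between the largest and the smallest value of $\kappa\cdot S$, where $\kappa$ runs over the classes occurring in it. Widths are non-negative. They add under multiplication, because the group ring is an integral domain. The width of $\Delta_K(t^{2[T_1]})$ is $4d(K)\,|S\cdot[T_1]|\geq4d(K)$. By Theorem~\ref{th:adjunction}, the width of $SW_{M'}$ is at most $4g-4$. Therefore $g\geq d(K)+1\geq2$, and so $\gamma(X)=g>d(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Take the pair $(N,T)$ of Section~\ref{sec:construction}, and let $V$ be the oriented manifold given by Theorem~\ref{th:cover} for $Y$ and $L=\partial N$. Put $X_0=V\cup N^\tau$. Lemma~\ref{lem:finite}, applied to $(N^\tau,T)$ and the unknot, shows that $\gamma(X_0)$ is finite.

Suppose that $X_{n-1}$ is defined and $\gamma(X_{n-1})$ is finite. Choose a knot $K_n$ with $d(K_n)\geq\max\{\gamma(X_{n-1}),1\}$, for example a suitable torus knot, and put $X_n=V\cup N_{K_n}$. By Proposition~\ref{prop:N}.(2), condition (1) of Proposition~\ref{prop:lower} holds. That proposition and Lemma~\ref{lem:finite} give
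\[
\gamma(X_{n-1})<\gamma(X_n)<\infty .
\]
So the numbers $\gamma(X_n)$ are mutually different, which proves (2). Proposition~\ref{prop:N}.(3) gives (3), and (3) implies (1). Finally, isotopic embeddings of $W$ have diffeomorphic twists, so the embeddings in (3) are mutually non-isotopic.
\end{proof}

\section{Further remarks}\label{sec:remarks}
\subsection{Nonorientable $3$-manifolds}
If $Y$ is nonorientable, then $\widetilde X$ contains $N$ with both orientations. The piece of Section~\ref{sec:construction} is then of no use, because $-N$ contains a sphere of self-intersection $+2$. We replace it with a piece which satisfies condition (2) of Proposition~\ref{prop:lower}.

We use the \emph{$W^+(p)$-modification} of Akbulut--Yasui \cite[Section 4]{AY2}. This is a local move near the attaching circle of a $2$-handle. It adds a $1$-handle and a $0$-framed $2$-handle which cancel homotopically, and it lets the given circle run over the new $1$-handle. The move preserves the fundamental group and the intersection form, and the new handlebody embeds into the old one. In a Legendrian diagram, it raises the Thurston--Bennequin number of the given circle by at least $p$ and keeps its framing. The new $2$-handle has positive Thurston--Bennequin number.

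\begin{lemma}\label{lem:both}
There is an admissible pair $(N,T)$ such that $\partial N$ is an integral homology sphere and both $N$ and $-N$ embed into Stein domains.
\end{lemma}

\begin{proof}
Let $H$ be an oriented $4$-manifold obtained from $\nu T=T^2\times D^2$ by attaching $1$- and $2$-handles. The manifold $T^2\times D^2$ is Stein with either orientation. Attach the $1$-handles to it, and make the attaching circles of the $2$-handles Legendrian. Apply a $W^+(p)$-modification with large $p$ to each of these $2$-handles. Every framing is now smaller than the corresponding Thurston--Bennequin number. By Eliashberg's criterion \cite[Chapter 11]{GS}, the result $H^+$ is a Stein domain. It embeds into $H$, has the same intersection form, and is again obtained from $\nu T$ by attaching $1$- and $2$-handles.

Each move adds one generator to the fundamental group of the complement of $\nu T$, and one relation which kills it. Hence $\pi_1(H^+-\nu T)\cong\pi_1(H-\nu T)$.

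Apply this first to the nucleus $G$ and then to $-(G^+)$, and define $N$ by $-N=(-(G^+))^+$. Then $-N$ is Stein, and $N$ embeds into the Stein domain $G^+$. The manifold $N-\nu T$ is simply connected, and $\partial N$ is connected. The intersection form of $N$ is that of $G$, so $\partial N$ is a homology sphere.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:nonorientable}$]
Let $(N,T)$ be as in Lemma~\ref{lem:both}. A boundary sum of Stein domains is Stein, and every Stein domain embeds into a closed simply connected symplectic $4$-manifold with $b_2^+>1$ (see \cite{AO,EMM}). Hence condition (2) of Proposition~\ref{prop:lower} holds.

Let $V$ be given by Theorem~\ref{th:cover} for $Y$ and $L=\partial N$. As in the proof of Theorem~\ref{th:main}, we can choose knots $K_n$ $(n\geq0)$ so that $\gamma$ takes mutually different values on the manifolds $X_n=V\cup N_{K_n}$. The manifolds $N_{K_n}$ are smooth and simply connected. They have the same homology sphere as boundary, and the same even intersection form. By Freedman \cite{F} and Boyer \cite{Bo}, they are homeomorphic relative to the boundary. These homeomorphisms extend over $V$ by the identity.
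\end{proof}

\subsection{Knotted spheres}
The manifolds of Theorem~\ref{th:main} also give exotically knotted spheres in a filling of any given $3$-manifold.

\begin{corollary}
Every closed oriented $3$-manifold bounds a compact oriented $4$-manifold $Z$ which contains embedded $2$-spheres $S_n$ $(n\geq1)$ such that the pairs $(Z,S_n)$ are mutually homeomorphic but not diffeomorphic.
\end{corollary}

\begin{proof}
Let $N$ be as in Section~\ref{sec:construction}. It has a $\CPb$ summand which is disjoint from $T$, and $\CPb\#(S^2\times S^2)\cong\CP\#2\CPb$. By Lemma~\ref{lem:dissolve}, the manifolds $X_n\#(S^2\times S^2)$ $(n\geq1)$ are therefore all diffeomorphic to one manifold $Z$. Let $S_n\subset Z$ be the image of $S^2\times\{pt\}$. The pairs $(Z,S_n)$ are homeomorphic because the $X_n$ are. Surgery along $S_n$ gives back $X_n$, so no two of the pairs are diffeomorphic.
\end{proof}

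\end{document}
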